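\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\title[Order statistics of log-concave vectors]{An elementary proof of two-sided estimates\\ for order statistics of log-concave vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\er{{\mathbb R}}
\def\ind{{\mathbf 1}}
\def\ve{\varepsilon}
\def\Cov{\operatorname{Cov}}
\def\Var{\operatorname{Var}}
\def\Id{\operatorname{Id}}
\def\dist{\operatorname{dist}}
\def\kmax{k\text{-}\max}
\def\kmin{k\text{-}\min}

\begin{document}

\begin{abstract}
We give a short proof of the Lata{\l}a--Strzelecka estimates for the $k$-th largest modulus, and for the sum of the $k$ largest moduli, of coordinates of a log-concave vector with uncorrelated coordinates. No bound on the Kannan--Lov\'asz--Simonovits constant is quoted. The concentration that is needed is derived in half a page from the Pr\'ekopa--Leindler inequality and a second moment computation, and the estimates then follow by counting coordinates.
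\end{abstract}

\maketitle

\section{Introduction and main results}

Given real numbers $x_1,\ldots,x_n$, write $\kmax_i x_i$ for the $k$-th largest of them and $\kmin_i x_i$ for the $k$-th smallest. This note concerns the size of $\kmax_i|X_i|$ for a log-concave random vector $X=(X_1,\ldots,X_n)$. Log-concavity means that
\[
\Pr(X\in\lambda A+(1-\lambda)B)\geq \Pr(X\in A)^\lambda\Pr(X\in B)^{1-\lambda}
\]
whenever $A,B$ are nonempty compact sets and $0<\lambda<1$. It is inherited by affine images. If $\Cov X$ is nonsingular, it is equivalent to the existence of a log-concave density (Borell \cite{Bo}).

Order statistics of independent variables were estimated by Gordon, Litvak, Sch\"utt and Werner \cite{GLSW}. Lata{\l}a and Strzelecka \cite{LS} showed that for log-concave vectors independence may be weakened to the absence of correlation. Their bounds involve only the laws of single coordinates, through
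\[
t^*(p,X):=\inf\Bigl\{t>0\colon\ \sum_{i=1}^n\Pr(|X_i|\geq t)\leq p\Bigr\},\qquad 0<p<n.
\]
The following statement comprises their main results, \cite[Theorems 4 and 5]{LS}. Here and below $c,C>0$ are universal constants.

\begin{thm}
\label{thm:main}
Suppose that $X$ is a log-concave vector in $\er^n$ whose coordinates are uncorrelated. Let $1\leq k\leq n$ and $t^*:=t^*(k-\frac12,X)$.
\begin{itemize}
\item[(i)] We have $\Pr(\kmax_i|X_i|\geq ct^*)\geq 3/4$. Consequently,
\[
\Ex\,\kmax_i|X_i|\geq \frac12\,\mathrm{Med}\Bigl(\kmax_i|X_i|\Bigr)\geq \frac c2\,t^*.
\]
\item[(ii)] If $\Ex X=0$, then $\Pr(\kmax_i|X_i|\leq Ct^*)\geq c$ and
\[
\Ex\,\kmax_i|X_i|\leq Ct^*\Bigl(k-\frac12k^{5/6},X\Bigr).
\]
\item[(iii)] If $X$ is unconditional, then $\Ex\,\kmax_i|X_i|\leq Ct^*$.
\end{itemize}
\end{thm}

In \cite{LS} part (i) is stated for centered vectors, but this assumption will not be needed. Thanks to that, (i) quickly yields \cite[Theorem 3]{LS}, which is expressed in terms of
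\[
t(k,X):=\inf\Bigl\{t>0\colon\ \sum_{i=1}^n\Ex|X_i|\ind_{\{|X_i|\geq t\}}\leq kt\Bigr\}.
\]

\begin{thm}
\label{thm:sums}
Every log-concave vector $X$ in $\er^n$ with uncorrelated coordinates satisfies
\[
ck\,t(k,X)\leq \Ex\max_{|I|=k}\sum_{i\in I}|X_i|\leq 2k\,t(k,X),\qquad 1\leq k\leq n.
\]
\end{thm}

For isotropic vectors we recover \cite[Corollary 6]{LS}.

\begin{cor}
\label{cor:iso}
If $X$ is log-concave and isotropic in $\er^n$ and $1\leq k\leq n/2$, then
\[
\Ex\,\kmax_i|X_i|\sim t^*(k,X)\sim t(k,X),\qquad
c\frac kn\leq \Ex\,\kmin_i|X_i|\leq C\Bigl(\frac kn+n^{-1/6}\Bigr).
\]
For unconditional $X$ the term $n^{-1/6}$ may be omitted.
\end{cor}

The proofs in \cite{LS} rest on the bound of order $n^{1/4}$ for the Kannan--Lov\'asz--Simonovits (KLS) constant, obtained by Lee and Vempala \cite{LV} with Eldan's stochastic localization \cite{El}. An earlier lower bound for maxima, due to Lata{\l}a \cite[Proposition 3.3]{La}, relies on \cite{El} in a similar way. The KLS conjecture has recently been proved \cite{BKL,BK}, so a dimension-free bound may now be quoted instead, but then the estimates depend on a still deeper theorem.

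We simplify the argument in two ways. First, the required concentration is proved directly (Proposition \ref{prop:conc}). The only facts on log-concavity that we import are Borell's characterization, the Pr\'ekopa--Leindler inequality, and the classical bounds for isotropic densities in dimensions one and two. Second, we apply concentration to the number of coordinates above a given level, rather than to sums of largest coordinates. In \cite{LS} Theorem \ref{thm:sums} comes first, by symmetrization and a decomposition into scales; part (i) is deduced from it with a small ball inequality for norms; and the bound for the mean in (ii) needs an induction on $k$. None of these steps is needed here.

Several ideas of \cite{LS} are retained: the division of coordinates according to the size of $\Pr(|X_i|\geq t)$, the Paley--Zygmund argument in Lemma \ref{lem:small}, the balance of parameters that produces the exponent $5/6$, and the passage from (ii) to (iii).

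\medskip

\textbf{Notation.} The constants $c,C$ may change from line to line, while those with subscripts stay fixed. The relation $f\sim g$ stands for $cg\leq f\leq Cg$. A vector is isotropic if it is centered with identity covariance, and unconditional if its law is invariant under sign changes of coordinates. We put $\sigma_i^2:=\Var X_i$, and for $J\subset[n]:=\{1,\ldots,n\}$,
\[
N_J(s):=\sum_{i\in J}\ind_{\{|X_i|\geq s\}},\qquad M_J(s):=|J|-N_J(s),\qquad N(s):=N_{[n]}(s).
\]
Thus $\kmax_i|X_i|\geq s$ if and only if $N(s)\geq k$.

Section \ref{sect:conc} contains the concentration bound. Theorem \ref{thm:main}(i) is proved in Section \ref{sect:lower} and Theorem \ref{thm:sums} in Section \ref{sect:sums}. The rest of Theorem \ref{thm:main} and Corollary \ref{cor:iso} occupy Section \ref{sect:upper}.

\section{Polynomial concentration}
\label{sect:conc}

We begin with two low-dimensional facts. The first is the one-dimensional case of a classical dilation inequality \cite{LoS,Gu}. Its short proof is included.

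\begin{lem}
\label{lem:dil}
If $V$ is a real log-concave variable, $t>0$ and $u\geq1$, then
\[
\Pr(|V|\geq ut)\leq \Pr(|V|\geq t)^{(u+1)/2}.
\]
\end{lem}

\begin{proof}
The claim is trivial for constant $V$, so assume that $V$ has a density. Put $a:=\Pr(V\geq t)$ and $b:=\Pr(V\leq -t)$. The function $x\mapsto\Pr(V\geq x)$ is log-concave and $t=\frac{u-1}{u+1}(-t)+\frac2{u+1}ut$. Hence, if $a>0$,
\[
\Pr(V\geq ut)\leq a\Bigl(\frac a{1-b}\Bigr)^{(u-1)/2}\leq a(a+b)^{(u-1)/2},
\]
because $(a+b)(1-b)-a=b(1-a-b)\geq0$. The final bound also holds if $a=0$. Add to it the corresponding bound for $-V$.
\end{proof}

If $\Ex V^2\leq1$, then $\Pr(|V|\geq2)\leq1/4$, so $\Pr(|V|\geq 2u)\leq2^{-u}$ for $u\geq1$. Therefore there is a universal $C_0$ such that
\begin{equation}
\label{eq:psi1}
\Ex e^{V/C_0}\leq2\qquad\text{for every log-concave $V$ with }\Ex V^2\leq1.
\end{equation}

The second fact is that an isotropic log-concave density on $\er$ or $\er^2$ is at most $C$, and on $\er$ it is at least $c$ on $[-c,c]$; see \cite[Lemma 5.5 and Theorem 5.14]{LoV}. So if $X$ is log-concave and $X_i,X_j$ are nonconstant and uncorrelated, then for $t>0$,
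\begin{equation}
\label{eq:densup}
\Pr(|X_i|<t)\leq \frac{Ct}{\sigma_i},\qquad \Pr(|X_i|<t,\ |X_j|<t)\leq\frac{Ct^2}{\sigma_i\sigma_j},
\end{equation}
and
\begin{equation}
\label{eq:denslow}
\Pr(|X_i|<t)\geq c\min\{1,t/\sigma_i\}\qquad\text{provided that }\Ex X_i=0.
\end{equation}

The next proposition is our only high-dimensional tool.

\begin{prop}
\label{prop:conc}
Let $X$ have a log-concave density on $\er^m$ and $\Cov X\leq\sigma^2\Id$. If Borel sets $A,B$ satisfy $\Pr(X\in A)\geq p$ and $\Pr(X\in B)\geq p$ for some $p>0$, then
\[
\dist(A,B)\leq C\sigma m^{1/4}p^{-1/3}.
\]
\end{prop}

The estimate itself is known, since it follows from \cite{LV}; what matters here is its proof. We add Gaussian noise to $X$ and show that the event $X\in A$ can no longer be distinguished from $X\in B$, whereas it could be if the sets were far apart. Step 1 is the second moment method from the theory of signal detection \cite{IS}. Step 2 is Maurey's derivation of Gaussian concentration \cite{Ma}. The weights $w_x$ are those of stochastic localization at a fixed time, cf.\ \cite[Section 5]{KL}. See also \cite{LZ} for recent work linking functional inequalities with Bayesian estimation; no priority is claimed for the method.

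\begin{proof}
Assume that $\Ex X=0$ and $\sigma=1$. Put $R:=\sqrt{2m/p}$, so that $\Pr(|X|>R)\leq p/2$. After intersecting $A$ and $B$ with the ball $\{|x|\leq R\}$, which does not decrease their distance, we may assume that they lie in this ball and have probability at least $p/2$. Let $d:=\dist(A,B)$,
\[
\theta:=\frac{\ln(5/4)}{\ln(4/p)}\in(0,1),\qquad \ve:=\Bigl(\frac{\theta}{C_0R}\Bigr)^{1/2},\qquad
w_x(y):=e^{\ve\langle x,y\rangle-\ve^2|x|^2/2}.
\]
For the standard Gaussian measure $\gamma$ on $\er^m$ we have
\[
\int w_x\,d\gamma=1\qquad\text{and}\qquad \int w_xw_{x'}\,d\gamma=e^{\ve^2\langle x,x'\rangle}.
\]
In particular $h_A(y):=\Ex(w_X(y)\mid X\in A)$ and $h_B(y):=\Ex(w_X(y)\mid X\in B)$ are probability densities with respect to $\gamma$.

\textbf{Step 1.} Let $Y,Y'$ be independent, each distributed as $X$ conditioned on $X\in A$. For $x'\in A$, estimate \eqref{eq:psi1} applies to $V=\langle X,x'\rangle/R$ and gives $\Ex e^{\langle Y,x'\rangle/(C_0R)}\leq 4/p$. By Jensen's inequality,
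\[
\int h_A^2\,d\gamma=\Ex e^{\ve^2\langle Y,Y'\rangle}
\leq\Bigl(\Ex e^{\langle Y,Y'\rangle/(C_0R)}\Bigr)^\theta\leq\Bigl(\frac4p\Bigr)^\theta=\frac54.
\]
Thus $\int|h_A-1|\,d\gamma\leq1/2$. The same is true of $h_B$, so
\begin{equation}
\label{eq:overlap}
\int\min\{h_A,h_B\}\,d\gamma=1-\frac12\int|h_A-h_B|\,d\gamma\geq\frac12.
\end{equation}

\textbf{Step 2.} The Pr\'ekopa--Leindler inequality (see \cite[Chapter 1]{AGM}) says that nonnegative measurable functions with $f_0(\frac{x+x'}2)\geq\sqrt{f_1(x)f_2(x')}$ for all $x,x'$ satisfy $\int f_0\geq(\int f_1\int f_2)^{1/2}$. Fix $y$ and let $\varphi(x):=f(x)w_x(y)$, where $f$ is the density of $X$. By log-concavity of $f$ and the parallelogram identity,
\[
\varphi\Bigl(\frac{x+x'}2\Bigr)\geq e^{\ve^2|x-x'|^2/8}\sqrt{\varphi(x)\varphi(x')}.
\]
Taking $f_0=e^{-\ve^2d^2/8}\varphi$, $f_1=\varphi\ind_A$ and $f_2=\varphi\ind_B$, we get
\[
e^{-\ve^2d^2/8}\,\Ex w_X(y)\geq\frac p2\sqrt{h_A(y)h_B(y)}\geq\frac p2\min\{h_A(y),h_B(y)\}.
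\]
Integrating with respect to $\gamma$ and using \eqref{eq:overlap} gives $e^{-\ve^2d^2/8}\geq p/4$. Hence
\[
d^2\leq 8\ve^{-2}\ln(4/p)\leq C\sqrt{m/p}\,\ln^2(4/p)\leq C\sqrt m\,p^{-2/3}.\qedhere
\]
\end{proof}

\begin{cor}
\label{cor:count}
Let $X$ be log-concave with uncorrelated coordinates, and let $0<\sigma_i\leq\sigma$ for $i\in J$. Suppose that $0<s<s'$, $l<l'$, and that the events $\{N_J(s)\leq l\}$ and $\{N_J(s')\geq l'\}$ both have probability at least $p>0$. Then
\[
(s'-s)\sqrt{l'-l}\leq C\sigma|J|^{1/4}p^{-1/3}.
\]
\end{cor}

\begin{proof}
The events correspond to two sets $A,B\subset\er^J$. If $x\in A$ and $x'\in B$, then at least $l'-l$ indices satisfy $|x_i|<s$ and $|x_i'|\geq s'$. So $\dist(A,B)\geq(s'-s)\sqrt{l'-l}$, and we apply Proposition \ref{prop:conc} to $(X_i)_{i\in J}$.
\end{proof}

\section{Lower bounds for order statistics}
\label{sect:lower}

From now on $X$ is log-concave with uncorrelated coordinates. Given a level $t>0$ and a threshold $\delta\in(0,1)$, we write $p_i:=\Pr(|X_i|\geq t)$ and
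\[
L:=\{i\colon p_i\leq\delta\},\qquad H:=\{i\colon p_i>\delta\},\qquad
a:=\sum_{i\in L}p_i,\qquad b:=\sum_{i\in H}(1-p_i).
\]
Since $\sum_ip_i=a+|H|-b$, for every $s>0$ we have
\begin{equation}
\label{eq:split}
N(s)=\sum_{i=1}^np_i+\bigl(N_L(s)-a\bigr)+\bigl(b-M_H(s)\bigr).
\end{equation}
Both the lower and the upper bounds will be read off from this identity.

\begin{lem}
\label{lem:large}
There is a universal $\delta\in(0,4^{-8}]$ with the following property. For every $t>0$, if $a\geq1/2$, then $\Pr(N_L(t/30)\geq a)\geq7/8$.
\end{lem}

\begin{proof}
Renumber the coordinates so that $L=\{1,\ldots,|L|\}$ and $p_1\geq\ldots\geq p_{|L|}$. There is $m\in L$ with $p_m\geq(a/m)^2$, for otherwise
\[
a\leq\int_0^\infty\min\{\delta,(a/x)^2\}\,dx=2a\sqrt\delta<a.
\]
Put $J:=\{1,\ldots,m\}$ and $q:=(a/m)^{1/4}$. For $i\in J$ we have $q^8\leq p_i\leq\delta$. In particular $q\leq1/4$, and $0<\sigma_i\leq Ct$ by \eqref{eq:densup}. Lemma \ref{lem:dil} with $u=15$ gives $\Pr(|X_i|\geq t/15)\geq p_i^{1/8}\geq q$. Thus $N_J(t/15)$ has mean at least $qm$ and never exceeds $m$, so
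\[
\Pr(N_J(t/15)\geq qm/2)\geq q/2.
\]
Suppose that the assertion fails. Since $a=q^4m\leq qm/4$, we then have
\[
\Pr(N_J(t/30)\leq qm/4)\geq 1/8\geq q/2.
\]
Corollary \ref{cor:count} yields $\sqrt{qm}\leq Cm^{1/4}q^{-1/3}$, that is, $m\leq Cq^{-10/3}$. Hence
\[
1/2\leq a=q^4m\leq Cq^{2/3}\leq C\delta^{1/12},
\]
with $C$ independent of $\delta$. This is impossible if $\delta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We may assume that $t^*>0$. Take $\delta$ from Lemma \ref{lem:large} and $0<t<t^*$, so that $\sum_ip_i>k-1/2$. Let $s:=\delta t/16\leq t/30$. For $i\in H$, Lemma \ref{lem:dil} with $u=16/\delta$ gives
\[
\Pr(|X_i|<s)\leq1-p_i^{\delta/8}\leq\frac\delta8\ln\frac1{p_i}\leq\frac\delta8\cdot\frac{1-p_i}{p_i}\leq\frac{1-p_i}8.
\]
So $\Ex M_H(s)\leq b/8$, and $M_H(s)\leq b$ with probability at least $7/8$. Also $N_L(s)\geq a-1/2$ with probability at least $7/8$: this is trivial if $a<1/2$ and follows from Lemma \ref{lem:large} otherwise. When both events occur, \eqref{eq:split} gives $N(s)>k-1$. Therefore $\Pr(\kmax_i|X_i|\geq\delta t/16)\geq3/4$, and we let $t\uparrow t^*$.
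\end{proof}

\section{Sums of the $k$ largest coordinates}
\label{sect:sums}

In this section and the next one, $L$, $H$, $a$ and $b$ are defined with $\delta=1/2$. Integrating the bound of Lemma \ref{lem:dil} gives
\begin{equation}
\label{eq:tailmean}
\Ex|X_i|\ind_{\{|X_i|\geq t\}}\leq tp_i\Bigl(1+\int_1^\infty p_i^{(u-1)/2}\,du\Bigr),
\end{equation}
which is at most $4tp_i$ for $i\in L$.

\begin{proof}[Proof of Theorem \ref{thm:sums}]
Let $S:=\Ex\max_{|I|=k}\sum_{i\in I}|X_i|$; we may assume that $S>0$. As in \cite{LS}, the upper bound comes from $S\leq kt+\sum_i\Ex|X_i|\ind_{\{|X_i|\geq t\}}$ on letting $t\downarrow t(k,X)$.

Since $\Ex\,\kmax_i|X_i|\leq S/k$, Theorem \ref{thm:main}(i) shows that $\sum_ip_i\leq k$ at the level $t:=CS/k$. Then $|H|\leq2k$, so $\sum_{i\in H}\Ex|X_i|\leq2S$. With $T:=4t+2S/k\geq t$ we obtain from \eqref{eq:tailmean}
\[
\sum_{i=1}^n\Ex|X_i|\ind_{\{|X_i|\geq T\}}\leq2S+4t\sum_{i\in L}p_i\leq kT.
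\]
Thus $t(k,X)\leq T\leq CS/k$.
\end{proof}

\section{Upper bounds for order statistics}
\label{sect:upper}

Here we assume that $\Ex X=0$. In particular the coordinates indexed by $H$ are nonconstant.

\begin{lem}
\label{lem:small}
If $J\subset H$ and $b_J:=\sum_{i\in J}(1-p_i)\geq1/4$, then $\Pr(M_J(3t)\geq b_J)\geq c_0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:dil}, $\Pr(|X_i|<3t)\geq1-p_i^2\geq\frac32(1-p_i)$ for $i\in H$. Hence $\mu:=\Ex M_J(3t)\geq\frac32b_J\geq\frac38$. For distinct $i,j\in J$ and $s>0$,
\[
\Pr(|X_i|<s,\ |X_j|<s)\leq C\,\Pr(|X_i|<s)\Pr(|X_j|<s).
\]
This follows from \eqref{eq:denslow} alone if $s\geq\min\{\sigma_i,\sigma_j\}$, and from \eqref{eq:densup} and \eqref{eq:denslow} otherwise. Therefore $\Ex M_J(3t)^2\leq\mu+C\mu^2\leq C\mu^2$, and the Paley--Zygmund inequality gives $\Pr(M_J(3t)\geq\frac23\mu)\geq c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
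Let $r$ be $1/2$ or $k^{5/6}/2$, and take any $t>t^*(k-r,X)$, so that $\sum_ip_i\leq k-r$. Let $u>3$. By \eqref{eq:split}, the inequalities $N_L(ut)\leq a$ and $M_H(ut)>b-r$ together imply $N(ut)<k$. Lemma \ref{lem:dil} gives $\Ex N_L(ut)\leq2^{-(u-1)/2}a$, so by Markov's inequality
\begin{equation}
\label{eq:upper}
\Pr\Bigl(\kmax_i|X_i|\geq ut\Bigr)\leq2^{-(u-1)/2}+\rho(u),\qquad \rho(u):=\Pr(M_H(ut)\leq b-r).
\end{equation}
If $b<r$, then $\rho(u)=0$. So in estimating $\rho(u)$ we may assume that $b\geq r$.

First let $r=1/2$. Lemma \ref{lem:small} with $J=H$ shows that $\rho(u)\leq1-c_0$. Choosing $u=C_1$ large enough, we get
\begin{equation}
\label{eq:quantile}
\Pr\Bigl(\kmax_i|X_i|\geq C_1t\Bigr)\leq1-\frac{c_0}2\qquad\text{for all }t>t^*.
\end{equation}
The first assertion follows as $t\downarrow t^*$.

Now let $r=k^{5/6}/2$ and $J:=\{i\in H\colon 1-p_i\geq r/(4k)\}$. Since $|H|\leq2k$, we have $b_J\geq b-r/2\geq1/4$. By \eqref{eq:densup}, $\sigma_i\leq Ctk/r$ for $i\in J$. Moreover,
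\[
\Pr(M_J(3t)\geq b_J)\geq c_0\qquad\text{and}\qquad \Pr(M_J(ut)\leq b_J-r/2)\geq\rho(u),
\]
by Lemma \ref{lem:small} and because $M_J\leq M_H$. If $\rho(u)>0$, then Corollary \ref{cor:count} with $l=|J|-b_J$, $l'=l+r/2$ and $p=c_0\rho(u)$ yields
\[
(u-3)t\sqrt{r/2}\leq C\,\frac{tk}r\,k^{1/4}\rho(u)^{-1/3}.
\]
As $r^{3/2}\sim k^{5/4}$, this means that $\rho(u)\leq C(u-3)^{-3}$. Integrating \eqref{eq:upper} over $u\geq4$ gives $\Ex\,\kmax_i|X_i|\leq Ct$, and we let $t\downarrow t^*(k-r,X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
This step is taken from \cite{LS}. An unconditional $X$ is centered, and the law $\nu$ of $(|X_i|)_{i\leq n}$ is that of $X$ conditioned on the convex set $[0,\infty)^n$. So $\nu$ is log-concave. For $u>1$ the sets $A_s:=\{x\in[0,\infty)^n\colon\kmax_ix_i\geq s\}$ satisfy $u^{-1}A_{us}+(1-u^{-1})[0,\infty)^n\subset A_s$, whence $\nu(A_{us})\leq\nu(A_s)^u$. By \eqref{eq:quantile},
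\[
\Pr\Bigl(\kmax_i|X_i|\geq uC_1t\Bigr)\leq(1-c_0/2)^u\qquad\text{for }u>1,\ t>t^*.
\]
Integrate in $u$ and let $t\downarrow t^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
By Chebyshev's inequality $t^*(n/4,X)\leq2$, and by \eqref{eq:densup} and \eqref{eq:denslow} we have $\Pr(|X_i|<t)\sim t$ for $0<t\leq2$. Since $\sum_i\Pr(|X_i|<t^*(p,X))=n-p$, it follows that
\[
t^*(p,X)\sim\frac{n-p}n\qquad\text{for }n/4\leq p<n.
\]
The bounds for $\kmin_i|X_i|$ now follow from Theorem \ref{thm:main} with $n-k+1$ in place of $k$.

Next let $t:=t^*(k,X)\geq t^*(n/2,X)\geq c$. Then $p_i\leq1-c$ for all $i$. Thus Lemma \ref{lem:dil} gives $t^*(k/2,X)\leq Ct$, and \eqref{eq:tailmean} gives $t(k,X)\leq Ct$. Also $t\leq t(k,X)$ by Markov's inequality. Since $k/2\leq k-k^{5/6}/2\leq k-1/2\leq k$, Theorem \ref{thm:main} shows that $\Ex\,\kmax_i|X_i|\sim t$.
\end{proof}

\begin{rmk}
If one quotes the KLS theorem \cite{BKL}, the factor $|J|^{1/4}$ disappears from Corollary \ref{cor:count}, and the same proof gives Theorem \ref{thm:main}(ii) with $k^{2/3}$ in place of $k^{5/6}$. Our argument does not decide whether (iii) holds for all centered vectors, which is Question 2 of \cite{LS}.
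\end{rmk}

\end{document}
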